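\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\p}{\mathcal P}
\newcommand{\e}[1]{\omega_{#1}}

\begin{document}

\title{Cogrowth tightness of confined subgroups by cyclic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Choi, Gekhtman, Yang and Zheng: if $\Gamma$ has a contracting element and purely exponential growth, then the growth rate of a subgroup $H$ confined by $\Gamma$ exceeds half of that of $\Gamma$. A single counting map, modelled on cyclic reduction in a free group, shows that the Poincar\'e series of $\Gamma$ converges at twice the growth rate of $H$. The proof uses no boundary measures, admissible paths or projection complexes, and it extends the theorem to actions of divergence type.
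\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A subgroup is confined when its conjugates stay away from the trivial subgroup in the Chabauty topology. Nontrivial normal subgroups are the first examples, and one would like to know which of their properties persist. This paper concerns the lower bound on their growth.

Let $(X,d)$ be a proper geodesic space with a basepoint $o$, and write $|g|=d(o,go)$ for $g\in\isom(X)$. Let $\Gamma,H<\isom(X)$ be discrete, so that each has only finitely many elements with $|g|\le n$. We do not assume $H<\Gamma$. Put $H^g=g^{-1}Hg$. A compact set $P\subseteq\isom(X)$ is a \emph{confining subset} for $H$ if $P\setminus\{1\}$ meets $H^g$ for every $g\in\Gamma$. In that case $H$ is \emph{confined by} $\Gamma$.

\begin{defn}
An isometry $f$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$ and there is $C>0$ such that every ball missing $A=\langle f\rangle o$ has nearest point projection to $A$ of diameter at most $C$.
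\end{defn}

For a discrete group $G$, set $N_G(n)=\{g\in G:|g|\le n\}$. Its \emph{growth rate} and \emph{Poincar\'e series} are
$$
\e G=\limsup_{n\to\infty}\frac{\log\sharp N_G(n)}{n},\qquad \p_G(s)=\sum_{g\in G}e^{-s|g|}.
$$
The series converges for $s>\e G$. The action is of \emph{divergence type} if $\e G<\infty$ and $\p_G(\e G)=\infty$. It has \emph{purely exponential growth} if $\sharp N_G(n)\asymp e^{n\e G}$.

The inequality $\e H>\e\Gamma/2$ is known as \emph{cogrowth tightness}. For normal subgroups it goes back to Grigorchuk \cite{Gri} in free groups. It was extended to divergence type actions in negative curvature by Roblin \cite{Rob}, Jaerisch \cite{Jae} and Matsuzaki--Yabuki--Jaerisch \cite{MYJ}. In the presence of a contracting element, Arzhantseva--Cashen \cite{AC} proved it under purely exponential growth, and Coulon \cite{Cou} and Yang \cite{Y22} under divergence. Confined subgroups were treated by Gekhtman--Levit \cite{GL} in rank one symmetric spaces, and then by Choi--Gekhtman--Yang--Zheng \cite{CGYZ} in the present setting.

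\subsection{Growth inequalities}
Our purpose is to reprove the main theorem of \cite{CGYZ}. Below, $E(\Gamma)$ is the group of isometries acting trivially on the limit set of $\Gamma$ in a convergence boundary; see \S\ref{ssec:radical}.

\begin{thm}[{\cite[Theorem 1.13]{CGYZ}}]\label{thm:tight}
Let $\Gamma<\isom(X)$ be a discrete group with a contracting element and purely exponential growth. Let $H<\isom(X)$ be a discrete group confined by $\Gamma$, with a finite confining subset $P$ such that $P\cap E(\Gamma)\subseteq\{1\}$. Then $\e H>\e\Gamma/2$.
\end{thm}

We derive it from a statement that involves neither a boundary nor any regularity of growth. An isometry $p$ has \emph{unbounded displacement} on $Y\subseteq X$ if $\sup_{y\in Y}d(y,py)=\infty$. Every isometry outside $E(\Gamma)$ has unbounded displacement on $\Gamma o$ (Lemma \ref{lem:radical}).

\begin{thm}\label{thm:main}
Let $\Gamma<\isom(X)$ be a discrete group with a contracting element and $\e\Gamma>0$. Let $H<\isom(X)$ be a discrete group with $\e H<\infty$, confined by $\Gamma$ with a finite confining subset whose elements all have unbounded displacement on $\Gamma o$. Then
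$$\p_\Gamma(2\e H)<\infty.$$
In particular $\e H\ge\e\Gamma/2$, and the inequality is strict if $\Gamma$ is of divergence type.
\end{thm}

The same tools give a short proof of the second growth inequality of \cite{CGYZ}, which is stated there for divergence type actions (Theorem 1.15). Let $\e{\Gamma/H}$ be the exponential growth rate of the sets $N_{\Gamma/H}(n)=\{Hgo: g\in N_\Gamma(n)\}$.

\begin{thm}\label{thm:quotient}
Under the hypotheses of Theorem \ref{thm:main}, $\e H+\e{\Gamma/H}/2\ge\e\Gamma$.
\end{thm}

The quotient growth rate of \cite{CGYZ} counts all $Hgo$ with $d(o,Hgo)\le n$. It is at least as large as ours, so their inequality follows. We do not treat the ergodic results of \cite{CGYZ}, or infinite confining subsets.

\subsection{Ingredients in the proof and organization}
The idea is visible when $H$ is a nontrivial normal subgroup of a free group $\Gamma$. Every nontrivial element of $H$ is uniquely a reduced product $gkg^{-1}$ with $k\in H$ cyclically reduced. Any $k\in H$ can be made cyclically reduced, with no cancellation against a given $g$, by multiplying it on both sides by elements of $H$ of bounded length. Summing over the pairs $(g,k)$ gives
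$$\p_\Gamma(2s)\,\p_H(s)\le \mathrm{const}\cdot\p_H(s).$$
For $s>\e H$ the factor $\p_H(s)$ is finite and can be cancelled, so $\p_\Gamma(2s)$ stays bounded as $s\downarrow\e H$. When $H$ is only confined, $k$ ranges over $H^g$, and we cancel $\inf_g\p_{H^g}(s)$ instead. In a general space, $g$ is recovered from $h=gkg^{-1}$ because $go$ is a centre of the triangle with vertices $o,ho,h^{-1}o$.

\medskip
\noindent\textbf{Comparison with earlier proofs.}
The proof in \cite{CGYZ} separates the cases where $H$ is convergent and divergent. The divergent case needs two-sided growth estimates for all conjugates of $H$, a shadow principle, and the uniqueness of conformal densities on the reduced horofunction boundary. Ding and Yang found another route, which combines a growth gap for the quotient with the growth--cogrowth inequality. It applies to $H<\Gamma$, for statistically convex-cocompact actions \cite{DY24} and for word metrics on acylindrically hyperbolic groups \cite{DY26a,DY26b}. The closest argument in spirit is that of \cite{AC} for normal subgroups, which is also free of measures. It discards some of the conjugates of one contracting element, checks by purely exponential growth that enough remain, and uses the projection complex axioms to show that their products are distinct. The cancellation above replaces all of these steps, and we have not seen it used for this problem before.

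Several ingredients are borrowed. Conjugation is the usual source of the factor $1/2$; see \cite{Jae,AC}. The use of bounded conjugates of elements of $P$ as connectors comes from \cite[\S5]{CGYZ}. Choosing a connector from a finite list is the idea of the extension lemma \cite{AL,Y19}, and also of \cite{AMS}. Lemma \ref{lem:gate} is a form of the standard fact that contracting sets are constricting \cite{ACT}. Section \ref{sec:confined} is in the spirit of the displacement arguments for confined groups of homeomorphisms in \cite{LBMB,MB}. Everything we use is proved below.

\medskip
\noindent\textbf{A guide to the sections.}
Section \ref{sec:prelim} constructs half-spaces from a contracting element. Section \ref{sec:confined} finds ping-pong elements of bounded length in every conjugate of $H$. Section \ref{sec:tight} contains the count and proves Theorems \ref{thm:main} and \ref{thm:tight}. Section \ref{sec:quotient}, which is not needed for these, proves Theorem \ref{thm:quotient}.

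\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is discrete, $\e\Gamma>0$, and $f\in\Gamma$ is contracting with constant $C$. Balls are closed, and $[x,y]$ denotes a geodesic from $x$ to $y$.

\subsection{Geodesics passing near a point}
The following facts hold in any geodesic space.

\begin{lem}\label{lem:metric}
Let $R\ge0$.
\begin{enumerate}
\item If $[z,x]$ meets $B(y,R)$ and $[z,y]$ meets $B(x,R)$, then $d(x,y)\le2R$.
\item If a geodesic starting at $o$ meets both $B(w_1,R)$ and $B(w_2,R)$, then
$$d(w_1,w_2)\le|d(o,w_1)-d(o,w_2)|+4R.$$
\item If $B(w_1,R)$ and $B(w_2,R)$ each meet all three sides of a geodesic triangle with vertices $o,y,z$, then $d(w_1,w_2)\le7R$.
\end{enumerate}
\end{lem}

\begin{proof}
Whenever $[x,y]$ meets $B(w,R)$, we have
\begin{equation}\label{eq:near}
d(x,y)\le d(x,w)+d(w,y)\le d(x,y)+2R.
\end{equation}
Adding two instances of the upper bound gives (1). For (2), replace $w_1,w_2$ by points of the geodesic within $R$ of them. For (3), put $\rho=d(o,y)+d(o,z)-d(y,z)$. Add \eqref{eq:near} for $[o,y]$ and $[o,z]$, and subtract it for $[y,z]$. This gives $\rho-2R\le2d(o,w_i)\le\rho+4R$ for $i=1,2$, and (2) finishes the proof.
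\end{proof}

\subsection{Contracting elements and half-spaces}
Put $A=\langle f\rangle o$. For $x\in X$, let $t(x)$ be the least integer $n$ that minimizes $d(x,f^no)$, and let $\pi(x)=f^{t(x)}o$. Note that $t(fx)=t(x)+1$. Fix an integer $J\ge1$ such that $d(f^mo,f^no)\le8C$ implies $|m-n|\le J$.

\begin{lem}\label{lem:gate}
If $t(x)<-2J$ and $t(y)\ge0$, then every geodesic $[x,y]$ meets $B(o,3C+2J|f|)$.
\end{lem}

\begin{proof}
First let $[u,v]$ be any geodesic staying at distance at least $3C$ from $A$, and put $\rho=d(\pi(u),\pi(v))$. Its length is at most $d(u,A)+\rho+d(v,A)$. So it can be cut into an initial piece of length at most $d(u,A)-C$, a terminal piece of length at most $d(v,A)-C$, and at most $\rho/(2C)+2$ pieces of length at most $2C$. Each piece lies in a ball missing $A$. Hence $\rho\le C(\rho/(2C)+4)$, that is, $\rho\le8C$. Thus $|t(u)-t(v)|\le J$.

Now let $u$ be the last point of $[x,y]$ within $3C$ of $\{f^no:n<0\}$, or $u=x$ if there is none. Let $v$ be the first point of $[u,y]$ within $3C$ of $\{f^no:n\ge0\}$, or $v=y$ if there is none. A point within $3C$ of $f^no$ projects within $6C$ of $f^no$, so $t(u)\le J$ and $t(v)\ge-J$. Either $u=v$, or the first paragraph applies to $[u,v]$. In both cases $-2J\le t(u)\le J$. Therefore $u\ne x$, so $d(u,\pi(u))\le3C$ and $d(o,u)\le 3C+2J|f|$.
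\end{proof}

\begin{defn}
A \emph{half-space} is a $\Gamma$-translate of $X_+=\{t\ge0\}$ or of $X_-=\{t<0\}$. For each half-space $U$, fix an expression $U=\gamma X_\pm$ and put
$$f_U=\gamma f^{\pm2J}\gamma^{-1},\qquad U'=f_UU.$$
\end{defn}

The sets $X\setminus U$ and $U'$ are again half-spaces. The equivariance of $t$ and Lemma \ref{lem:gate} give two properties.
\begin{itemize}
\item[(H1)] $U'\subseteq U$, and for every $x\in X$ we have $f_U^nx\in U$ for all large $n$.
\item[(H2)] There is $R$ such that every geodesic from $X\setminus U$ to $U'$ meets $B(o,R)$.
\end{itemize}
We call any such $R$ a \emph{gate radius} of $U$.

\begin{lem}\label{lem:disjoint}
For every $m$, each half-space $U$ has $m$ pairwise disjoint $\Gamma$-translates.
\end{lem}

\begin{proof}
We may assume $U=X_\pm$. Let $Y=\{a\in\Gamma:a^{-1}o\notin U\}$. Since $d(o,\pi(x))\le2d(o,x)$, there is an integer $c$ such that $|t(x)|<cn$ whenever $n\ge1$ and $d(o,x)\le n$. So $g\mapsto gf^{\pm cn}$ injects $N_\Gamma(n)$ into $Y\cap N_\Gamma(n+cn|f|)$. As $\e\Gamma>0$, the sets $Y_n=\{a\in Y:n-1<|a|\le n\}$ have unbounded cardinality.

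Let $R$ be a gate radius of $U$. Suppose $a,b\in Y_n$ and $z\in aU'\cap bU'$. Since $o\notin aU\cup bU$, a geodesic $[o,z]$ meets both $B(ao,R)$ and $B(bo,R)$. Hence $|a^{-1}b|\le4R+1$ by Lemma \ref{lem:metric}(2). So each of the sets $aU'$, $a\in Y_n$, meets at most $\sharp N_\Gamma(4R+1)$ of them. When $\sharp Y_n$ is large, a greedy choice gives $m$ disjoint ones.
\end{proof}

\subsection{Elliptic radical}\label{ssec:radical}
This subsection only serves to translate the hypothesis of Theorem \ref{thm:tight}. A \emph{convergence boundary} \cite[Definition 2.13]{CGYZ} comes from a metrizable compactification $X\cup\partial X$ to which isometries extend as homeomorphisms. It carries an $\isom(X)$-invariant partition of $\partial X$ into classes $[\xi]$. Examples are the Gromov, visual and horofunction boundaries. We need just one of the defining axioms.
\begin{itemize}
\item[(B)] Let $\alpha_n$ be uniformly contracting quasi-geodesics with $d(o,\alpha_n)\to\infty$. After passing to a subsequence, a single class contains the limits of all convergent sequences $y_n$ for which some $[o,y_n]$ meets $\alpha_n$.
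\end{itemize}
The group $E(\Gamma)$ consists of the isometries that preserve $[\xi]$ for every accumulation point $\xi\in\partial X$ of $\Gamma o$.

\begin{lem}\label{lem:radical}
An isometry $p$ with bounded displacement on $\Gamma o$ belongs to $E(\Gamma)$.
\end{lem}

\begin{proof}
Let $x_n\in\Gamma o$ converge to $\xi\in\partial X$, so that $px_n\to p\xi$. The segments $\alpha_n=[x_n,px_n]$ have bounded length. They are therefore uniformly contracting, and $d(o,\alpha_n)\to\infty$. By (B), $[p\xi]=[\xi]$.
\end{proof}

\section{Ping-pong in confined subgroups}\label{sec:confined}

From now on the setup is that of Theorem \ref{thm:main}:
\begin{itemize}
\item $H<\isom(X)$ is discrete, and the finite set $P$ meets $H^g$ for every $g\in\Gamma$;
\item every $p\in P$ has unbounded displacement on $\Gamma o$.
\end{itemize}
By a \emph{conjugate} of $H$ we mean a group $H^g$ with $g\in\Gamma$. The goal of this section is the following statement.

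\begin{prop}\label{prop:pingpong}
There are pairwise disjoint half-spaces $U_1,\dots,U_6$ and a finite set $Q\subseteq\isom(X)$ with the following property. For each conjugate $K$ of $H$, and for all indices $i$ with at most one exception, there is $q_i\in K\cap Q$ such that
\begin{equation}\label{eq:pingpong}
q_i^{\pm1}(X\setminus U_i')\subseteq U_i'.
\end{equation}
\end{prop}

Condition \eqref{eq:pingpong} says that $q_i$ moves the half-space $X\setminus U_i'$ off itself. We first look for a half-space that the elements of $P$ move off itself.

\begin{lem}\label{lem:dichotomy}
There are a half-space $V$ and a constant $L$ such that each $p\in P$ satisfies
$$pV\cap V=\emptyset\qquad\text{or}\qquad d(x,px)\le L\ \text{ for all }x\in V\cap\Gamma o.$$
\end{lem}

\begin{proof}
Both alternatives pass to smaller half-spaces, and $P$ is finite. So it suffices, given one isometry $p$ and a half-space $W$, to find a half-space $V\subseteq W$ that works for $p$. If $p$ has bounded displacement on $W'\cap\Gamma o$, take $V=W'$.

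Otherwise, take four disjoint half-spaces $W_1,\dots,W_4$, and let $R$ be a gate radius for these and for $W$. Choose $\gamma\in\Gamma$ such that $w=\gamma o$ lies in $W'$ and $d(w,pw)>4R+|p|$. Since $d(w,pw)\le2d(o,w)+|p|$, we also have $d(o,w)>2R$. Some $\gamma W_i$ contains none of the points $o$, $pw$, $p^{-1}w$. Put $V=\gamma W_i'$. By (H2), every geodesic from $V$ to one of these three points meets $B(w,R)$.

If $z\in V\setminus W$, then $[z,o]$ meets $B(w,R)$, and $[z,w]$ meets $B(o,R)$ by (H2) for $W$. If $z\in V\cap pV$, then $[z,pw]$ meets $B(w,R)$, and $[z,w]=p[p^{-1}z,p^{-1}w]$ meets $B(pw,R)$. Both cases contradict Lemma \ref{lem:metric}(1). Hence $V\subseteq W$ and $pV\cap V=\emptyset$.
\end{proof}

The discreteness of $H$ allows us to avoid the second alternative.

\begin{lem}\label{lem:displace}
There is a finite set $Q_0\subseteq\isom(X)$ such that, for every $g\in\Gamma$ with $g^{-1}o\in V$, some $q\in H^g\cap Q_0$ satisfies $qV\cap V=\emptyset$.
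\end{lem}

\begin{proof}
Put $b=f_V$ and $N=\sharp P\cdot\sharp N_H(L)$, and let $Q_0=\{b^{-n}pb^n:p\in P,\ 0\le n\le N\}$. For each $0\le n\le N$, confinement provides $p_n\in P$ with
$$h_n:=gb^{-n}p_nb^ng^{-1}\in H.$$
If $p_nV\cap V=\emptyset$ for some $n$, then $q=b^{-n}p_nb^n$ works, because $b^nV\subseteq V$.

Suppose there is no such $n$. The point $x_n=b^ng^{-1}o$ lies in $V\cap\Gamma o$, so $|h_n|=d(x_n,p_nx_n)\le L$ for every $n$. Thus two of the $N+1$ pairs $(p_n,h_n)$ coincide, say those with indices $m<n$. Then $p=p_n$ commutes with $b^{n-m}$. By (H1), every point of $\Gamma o$ is carried into $V$ by a power of $b^{n-m}$. So $p$ moves every point of $\Gamma o$ by at most $L$, contrary to our assumption on $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pingpong}]
By Lemma \ref{lem:disjoint}, choose six disjoint translates $U_1,\dots,U_6$ of $X\setminus V$. Then $X\setminus U_i'=u_iV$ for some $u_i\in\Gamma$. Put $Q=\bigcup_iu_iQ_0u_i^{-1}$.

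Let $K=H^g$. The point $g^{-1}o$ lies in at most one $U_i'$. For every other $i$ we have $(gu_i)^{-1}o\in V$, so Lemma \ref{lem:displace} gives $q\in H^{gu_i}\cap Q_0$ with $qV\cap V=\emptyset$. Then $q_i=u_iqu_i^{-1}$ lies in $K\cap Q$ and moves $u_iV$ off itself. So does $q_i^{-1}$, and this is \eqref{eq:pingpong}.
\end{proof}

\begin{rem}
The second alternative in Lemma \ref{lem:dichotomy} cannot be dropped for an arbitrary finite set of isometries. Let $X$ be the Cayley tree of a free group $\Gamma$ of rank two, and let $p_1,p_2$ be nontrivial automorphisms of $X$ with disjoint supports. Neither lies in $E(\Gamma)$, yet for every $g\in\Gamma$ one of the elements $gp_jg^{-1}$ fixes $o$. For the same reason \cite[Lemma 5.7]{CGYZ}, which asks for one connector serving all $p\in P$, does not hold as stated for such a set. Lemma \ref{lem:displace} handles this situation.
\end{rem}

\section{Cogrowth tightness}\label{sec:tight}

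Fix $U_1,\dots,U_6$ and $Q$ as in Proposition \ref{prop:pingpong}. Let $R$ be a gate radius for all the $U_i$, and put $D=\max_{q\in Q}|q|$.

\subsection{Cyclic reduction}
The next lemma is the geometric way to say that $akb$ is cyclically reduced and does not cancel against $g$ or $g^{-1}$.

\begin{lem}\label{lem:cyclic}
Let $K$ be a conjugate of $H$, let $g\in\Gamma$, and let $k\in K^g$. There are $a,b\in K^g\cap Q$ such that the element
$$h=g\,(akb)\,g^{-1}\in K$$
has the following property: every geodesic joining two of the points $o,ho,h^{-1}o$ meets $B(go,R)$.
\end{lem}

\begin{proof}
Put $x=g^{-1}o$ and apply Proposition \ref{prop:pingpong} to $K^g$. After discarding two indices, we have four indices $i$ for which $q_i\in K^g\cap Q$ is defined and $x\notin U_i$. They form twelve ordered pairs $(i,j)$ with $i\ne j$. As the $U_i$ are disjoint, at most four pairs satisfy $kq_jx\in U_i$, and at most four satisfy $k^{-1}q_i^{-1}x\in U_j$. Choose a pair satisfying neither, and put $a=q_i$, $b=q_j$, $c=akb$. By \eqref{eq:pingpong},
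$$cx\in U_i',\qquad c^{-1}x\in U_j',\qquad x\notin U_i\cup U_j.$$
Also $cx\notin U_j$, since $i\neq j$. By (H2), every geodesic joining two of $x,cx,c^{-1}x$ meets $B(o,R)$. Now translate by $g$.
\end{proof}

\begin{prop}\label{prop:count}
Let $M=(\sharp Q)^2\cdot\sharp N_\Gamma(7R)$. For every conjugate $K$ of $H$ and every $s>0$,
\begin{equation}\label{eq:count}
\sum_{g\in\Gamma}e^{-2s|g|}\,\p_{K^g}(s)\le Me^{2sD}\,\p_K(s).
\end{equation}
\end{prop}

\begin{proof}
To each pair $(g,k)$ with $g\in\Gamma$ and $k\in K^g$, assign an element $h\in K$ as in Lemma \ref{lem:cyclic}. The triangle inequality gives
$$|h|\le2|g|+|k|+2D.$$
This assignment is at most $M$-to-one. Indeed, given $h$, fix a geodesic triangle with vertices $o,ho,h^{-1}o$. The ball $B(go,R)$ meets all its sides, so Lemma \ref{lem:metric}(3) leaves at most $\sharp N_\Gamma(7R)$ possibilities for $g$. Once $g$ is known, $k=a^{-1}g^{-1}hgb^{-1}$ is determined by $a,b\in Q$. Summing $e^{-s(2|g|+|k|+2D)}\le e^{-s|h|}$ over all pairs gives \eqref{eq:count}.
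\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s>\e H$, put $Z(s)=\inf_{g\in\Gamma}\p_{H^g}(s)$. Then $1\le Z(s)\le\p_H(s)<\infty$. The left side of \eqref{eq:count} is at least $\p_\Gamma(2s)Z(s)$. Taking the infimum over $K$ on the right side, we get
$$\p_\Gamma(2s)\,Z(s)\le Me^{2sD}\,Z(s).$$
Cancel $Z(s)$ and let $s$ decrease to $\e H$. By monotone convergence,
\begin{equation}\label{eq:final}
\p_\Gamma(2\e H)\le Me^{2D\e H}<\infty.
\end{equation}
Hence $2\e H\ge\e\Gamma$, and equality is impossible if $\p_\Gamma(\e\Gamma)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
The group $\Gamma$ is infinite, so purely exponential growth forces $0<\e\Gamma<\infty$. It also gives
$$\p_\Gamma(\e\Gamma)=\e\Gamma\int_0^\infty\sharp N_\Gamma(r)\,e^{-r\e\Gamma}\,dr=\infty.$$
By Lemma \ref{lem:radical}, every element of the confining subset $P\setminus\{1\}$ has unbounded displacement on $\Gamma o$. If $\e H=\infty$ there is nothing to prove, and otherwise Theorem \ref{thm:main} applies.
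\end{proof}

\begin{rem}
If $H<\Gamma$, we may use $N=\sharp P\cdot\sharp N_\Gamma(L)$ in Lemma \ref{lem:displace}. Then $M$ and $D$ depend only on the action of $\Gamma$ and on $P$. For $\Gamma$ of divergence type, $\p_\Gamma(s)\to\infty$ as $s\downarrow\e\Gamma$. So \eqref{eq:final} gives $\e H\ge\e\Gamma/2+\epsilon$, with one $\epsilon>0$ for all subgroups of $\Gamma$ having the confining subset $P$. Such a uniform gap was first obtained in \cite{DY24}, for statistically convex-cocompact actions.
\end{rem}

\section{The growth--cogrowth inequality}\label{sec:quotient}

We keep the notation of Section \ref{sec:tight}. The inequality of Theorem \ref{thm:quotient} originates with Jaerisch--Matsuzaki \cite{JM} for free groups. The Cauchy--Schwarz step below follows \cite{Cou,CGYZ}, and a proof by connectors for word metrics is given in \cite{DY26a}.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
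Let $S_n=\{g\in\Gamma:n-1<|g|\le n\}$, and let $T_n$ be the set of pairs $(g_1,g_2)\in S_n\times S_n$ with $Hg_1o=Hg_2o$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
(\sharp S_n)^2\le\sharp T_n\cdot\sharp N_{\Gamma/H}(n).
\end{equation}
Given a pair in $T_n$, choose $h\in H$ with $hg_2o=g_1o$. By Proposition \ref{prop:pingpong}, there is an index $i$ such that $q_i\in H^{g_1}\cap Q$ is defined and $U_i$ contains neither $g_1^{-1}o$ nor $g_1^{-1}ho$. Put $h'=g_1q_ig_1^{-1}h\in H$. Since $|g_1^{-1}h|=|g_2|$, we have $|h'|\le2n+D$.

By \eqref{eq:pingpong}, $g_1^{-1}h'o\in U_i'$. So every geodesic $[o,h'o]$ meets $B(g_1o,R)$, by (H2). Given $h'$, Lemma \ref{lem:metric}(2) leaves at most $\sharp N_\Gamma(4R+1)$ possibilities for $g_1$. Then $g_1$ and $q_i$ determine $h$, and hence $g_2o$. Therefore
$$\sharp T_n\le\sharp Q\cdot\sharp N_\Gamma(4R+1)\cdot\sharp N_\Gamma(0)\cdot\sharp N_H(2n+D).$$
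As $\e\Gamma>0$, we have $\limsup_n n^{-1}\log\sharp S_n=\e\Gamma$. Taking growth rates in \eqref{eq:cs} gives $2\e\Gamma\le2\e H+\e{\Gamma/H}$.
\end{proof}

\end{document}
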